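# Uniqueness and Nonlinear Stability of Two-hump Optical Solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the one-node vector solitons of two incoherent beams in a saturable medium are *unique, symmetric and nondegenerate over their entire existence domain*. Each is *nonlinearly stable* if its nodal beam carries no more power than its nodeless beam, and this includes two-hump solitons at every saturation. A Vakhitov–Kolokolov determinant decides stability against parity-preserving perturbations for all parameters, and linear stability against all perturbations at weak saturation.

---

Two mutually incoherent beams in a photorefractive crystal can be trapped in different modes of the waveguide that they create together. The resulting *multi-hump solitons* have been observed [1]. Ostrovskaya, Kivshar, Skryabin and Firth [2] found numerically that two-hump solitons of the family $|0,1\rangle$ are linearly stable in a wide region. Its boundary matched the vanishing of a determinant $J$ of Vakhitov–Kolokolov type [3], although they cautioned that $J$ might miss other instabilities.

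Pelinovsky and Yang [4] explained the linear stability near the modal cut-off by an index count. That count assumes a smooth family and a nondegenerate linearization, and away from the cut-off it relies on numerics. In the integrable Manakov limit, classification [5] and nonlinear stability [6] have been proved. For power nonlinearities, energy minimizers are known to exist among orthonormal pairs [7]. These results leave a basic question: *which two-hump solitons of the saturable model are actually stable, including far from the cut-off?*

This Letter has two aims. We first classify the $|0,1\rangle$ solitons for all parameters, by reducing the stationary problem to a planar system with a comparison principle. We then derive an inequality between the beam powers and their derivatives, which turns stability into a comparison of two measurable quantities.

The model is [2,8]
$$
iu_z+\tfrac12u_{xx}+\frac{(|u|^2+|w|^2)u}{1+s(|u|^2+|w|^2)}=u,\qquad
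iw_z+\tfrac12w_{xx}+\frac{(|u|^2+|w|^2)w}{1+s(|u|^2+|w|^2)}=\lambda w, \tag{1}
$$
with $0<s,\lambda<1$. A $|0,1\rangle$ soliton is a real, localized, stationary solution in which $u$ has no node and $w$ has exactly one. With $P_u=\int u^2dx$ and $P_w=\int w^2dx$, the determinant of Ref. [2] is
$$J=(P_u/2s+\partial_sP_u)\,\partial_\lambda P_w-(P_w/2s+\partial_sP_w)\,\partial_\lambda P_u .$$

Put $\Psi=\sqrt s\,(ue^{iz},we^{i\lambda z})$ and take $x\sqrt{2/s}$ and $z/s$ as new coordinates. Then
$$i\Psi_z+\Psi_{xx}+f(I)\Psi=0,\qquad I=|\Psi|^2,\quad f=I/(1+I).$$
This equation is globally well posed in $H^1$. It conserves the matrix $\mathcal P=\int\Psi\Psi^\dagger dx$ and the energy $\mathcal H=\int(|\Psi_x|^2-F)dx$, where $F=I-\ln(1+I)$. From now on, fields and powers are the rescaled ones. A soliton $\Phi=(u,w)$ obeys
$$u''=(a-f)u,\qquad w''=(b-f)w,\qquad a=s,\quad b=\lambda s. \tag{2}$$
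Both powers have gained a factor $\sqrt{2s}$, so $D=\partial(P_u,P_w)/\partial(a,b)$ has determinant $2J$. We write $\varepsilon=a-b$, $P=P_u+P_w$ and $\Delta=P_u-P_w$.

A perturbation $\xi+i\varphi$ evolves by $\xi_z=L_0\varphi$, $\varphi_z=-L_1\xi$, where
$$L_0=-\partial_x^2+{\rm diag}(a,b)-f,\qquad L_1=L_0-2f_I\Phi\Phi^T .$$
We call it *symmetric* if its first component is even and its second is odd, and *antisymmetric* in the opposite case. Linear stability means that no mode $e^{\beta z}$ has ${\rm Re}\,\beta>0$. Nonlinear stability means orbital stability in $H^1$, modulo translations and unitary matrices commuting with $\mathcal P$. For $P_u\ne P_w$ these matrices are just the two phase shifts.

Finally, let $R$ be the scalar soliton ($w=0$), and let $-b_1=-s\lambda_1(s)$ be the second eigenvalue of $-\partial_x^2-f(R^2)$. We prove four statements.

**(A)** *A $|0,1\rangle$ soliton exists if and only if $\lambda>\lambda_1(s)$. It is unique up to translation and signs, depends smoothly on $(s,\lambda)$, has $u$ even and $w$ odd, and has one or two humps. The operator $L_1$ has exactly three negative eigenvalues, and its kernel is spanned by $\Phi'$.*

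**(B)** *Every nonzero variation $(\delta a,\delta b)$ along the family satisfies*
$$\delta a\,\delta P_u+\delta b\,\delta P_w>\frac{P_u-P_w}{2(a-b)}\,(\delta a-\delta b)^2. \tag{3}$$

**(C)** *If $P_w\le P_u$, then $J>0$ and the soliton is linearly and nonlinearly stable. This covers all one-hump solitons and, for every $s$, an interval of two-hump solitons. If $P_w>P_u$, the soliton is not a local minimum of $\mathcal H$ at fixed $\mathcal P$. On the whole family, there is exactly one growing symmetric mode if $J<0$, with real $\beta$, and none if $J\ge0$. For $J>0$ the soliton is nonlinearly stable against symmetric perturbations.*

**(D)** *For each $s_1<1$ there is $C$ such that $P_w>P_u$ and $J<0$ whenever $s\le s_1$ and $1-\lambda<e^{-C/s}$. As $s\to0$, the inequality $P_w<P_u$ holds up to, and fails beyond,*
$$1-\lambda=\exp\{-[9/32+o(1)]/s\}.$$
*There is $s_0>0$ such that, for $s<s_0$, the soliton is linearly stable against all perturbations if and only if $J\ge0$.*

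The saturation enters through
$$h(I)=(F/I)_I=\int_0^1\frac{t\,dt}{(1+tI)^2},\qquad k=-\frac{Ih_I}{h},\qquad m=-\frac{Ih_{II}}{h_I}.$$
Here $h=\frac12-\frac23I+\dots$ is positive, decreasing and convex, and $f=F/I+Ih$. Written with the measure $d\ln t$, the integrands of $h$ and $-h_I$ are log-concave in $(\ln t,\ln I)$. Marginals of log-concave functions are log-concave [9], so $k$ and $m$ are nondecreasing in $I$. The identity $Ik_I=k(1+k-m)$ then gives
$$0<m\le1+k. \tag{4}$$

We build solitons from their tails. Let $\kappa_1=\sqrt a$ and $\kappa_2=\sqrt b$. For each $c>0$, Eqs. (2) have a unique solution with $u\sim ce^{-\kappa_1x}$ and $w\sim e^{-\kappa_2x}$ as $x\to+\infty$. By the usual Volterra equations, $e^{\kappa_1x}u$ and $e^{\kappa_2x}w$ are smooth in $(c,a,b)$ and converge exponentially, together with their derivatives. Every solution with positive decaying tails is a translate of one of these.

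Put $u+iw=\sqrt I\,e^{i\theta}$, $q=I'/2I$ and $\Omega=\theta'$. The first integral
$$q^2+\Omega^2=a-\varepsilon\sin^2\theta-F/I \tag{5}$$
gives $I\le I_a:=\max R^2$. On the maximal interval $(x_0,\infty)$ where $u,w>0$, we have
$$M:=uw'-wu'=I\Omega=\varepsilon\int_x^\infty uw\,dx>0 .$$
Hence $\Omega$ stays bounded away from zero as $x$ decreases. It follows that $x_0$ is finite and is a simple zero of $w$, with $u(x_0)>0$. We call the solution on $[x_0,\infty)$ a *half-soliton*.

The useful variables are $\ell=-M'/M$, $p=\ell'$ and $g=p/I$. They are suggested by the Darboux–Crum transformation [10], in which removing both modes changes $f$ into $f-2p$. Equations (2) and (5) give
$$q'=2\Omega^2-Ih,\quad \Omega'=-(\ell+2q)\Omega,\quad 2\ell\Omega=\varepsilon\sin2\theta,\quad p=\ell^2+2q\ell+\varepsilon\cos2\theta. \tag{6}$$
Differentiating the last relation yields $p'=2(\ell+q)p-2\ell Ih$, that is,
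$$g'=2\ell(g-h),\qquad g=M^{-2}\int_x^\infty h\,(-M^2)'dx. \tag{7}$$
Thus $g$ is a weighted mean of $h$, and $h(I_a)\le g<\frac12$. In particular, $\ell$ increases from $0$ to $\ell_+=\kappa_1+\kappa_2$, and $Ig=\varepsilon$ at $x_0$. Eliminating $\theta$ and $\Omega$ from (5) and (6) gives
$$4\ell pq=p^2+\Pi-4\ell^2F/I,\qquad \Pi=-\ell^4+2(a+b)\ell^2-\varepsilon^2. \tag{8}$$
With $\ell$ as the independent variable, (7) and (8) form a *closed planar system* for $(I,g)$.

Its sign structure is controlled by $\Theta=(1+k)h-g$. Call a half-soliton *regular* if $\Theta>0$ on $(x_0,\infty)$.

(i) *A half-soliton that is not regular has $\Theta(x_0)<0$ and $q(x_0)<0$.*

To see this, set $v=-q/\ell$ and $j=g/h$. From (6) and (7),
$$(M^2\Theta)'=2M^2I|h_I|\,\ell\,(mv-1), \tag{9}$$
$$j'=2\ell(j-1-kjv),\qquad \ell v'=-Ih(jv-1)-2\Omega^2 .$$
In the tail $mv\to0$, so $\Theta$ is positive and $\Theta\asymp I$. (The sign $\asymp$ means that the ratio lies between two positive constants.)

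Suppose $\Theta$ has a largest zero $x_*>x_0$, and denote values there by a star. Then $j_*=1+k_*$. By (9) and (4), $v_*\ge1/m_*\ge1/j_*$, so $v'(x_*)<0$. On the maximal interval to the left of $x_*$ where $v>v_*$, we have $q<0$, hence $k\ge k_*$ and
$$(j-j_*)'\le2\ell(j-j_*)/j_*.$$
Therefore $j\ge j_*$, $jv\ge1$ and $v'\le-2\Omega^2/\ell$ on this interval. The interval thus extends to $x_0$, and $v\to+\infty$ there, which forces $q(x_0)<0$. Also $mv>1$ on it, so (9) gives $\Theta(x_0)<0$. This proves (i).

Since $g(x_0)=\varepsilon/I(x_0)$, it follows that *regularity depends only on the value of $I(x_0)$*.

Next we vary the parameters. A dot denotes a variation at fixed $x$, and $\delta X=\dot X-X'\dot\ell/p$ is the variation at fixed $\ell$. Put $\eta=\delta I/2I$, $\chi=-\delta g/2g$, $\gamma=h/g$ and $S=\Theta/g$. Linearizing the planar system and returning to $x$, we get
$$
\begin{aligned}
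\eta'&=(p/\ell-4q)(\eta-\chi)-2\ell\gamma\eta+\delta\Pi/(4\ell p),\\
\chi'&=2\ell\,[(2\gamma-1)\chi-S\eta].
\end{aligned}\tag{10}
$$
The functions $\eta$ and $\chi$ are smooth at $x_0$. The tail asymptotics, (6) and $g=p/I$ give the crude bounds $\eta=O(1/I)$ and $\chi=O(x/I)$.

First vary only $c$, so that $\delta\Pi=0$, and let $Z=\dot\Phi=c\,\partial_c\Phi$. Equations (6) and (8) give $\Omega\,\delta\theta=-q(\eta-\chi)-\ell\gamma\eta$. Hence
$$N:=\frac{\Omega}{I}\det(Z,\Phi')=\Omega^2\eta-q\Omega\,\delta\theta=E\eta-q^2\chi,\qquad E:=\Omega^2+q^2+q\ell\gamma .$$
Differentiation gives
$$E'=-2\ell(1-\gamma)E-2\ell q^2S-p\gamma(q+\ell\gamma), \tag{11}$$
and, wherever $E\neq0$,
$$
\begin{aligned}
N'&=\Big[\frac p\ell-4q-2\ell-\frac{p\gamma(q+\ell\gamma)}E\Big]N-\frac{p\,\Omega^2(\Omega^2+q^2)}{\ell E}\,\chi,\\
\chi'&=2\ell\Big[2\gamma-1-\frac{q^2S}E\Big]\chi-\frac{2\ell S}{E}\,N .
\end{aligned}\tag{12}
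$$

(ii) *On a regular half-soliton, $\chi>0$ on $[x_0,\infty)$. The function $N$ has a single zero $x_1>x_0$, is positive to its left and negative to its right. The value $I(x_0)$ has a positive derivative in $c$. With Dirichlet conditions at $x_0$, the operator $L_1$ has exactly one negative eigenvalue and no kernel.*

At a zero of $E$ we have $q<0<q+\ell\gamma$, so $E'<0$ by (11). Since $E(x_0)>0$ and $E(\infty)=-\kappa_1\kappa_2$, there is exactly one zero $x_E$, and $q<0$ on $[x_E,\infty)$.

In the tail, $-N\asymp u^2/w^2$. The homogeneous solution of the second equation in (12) grows like $e^{2\ell_+x}$, which the bound $\chi=O(x/I)$ excludes. Integrating that equation from infinity therefore gives
$$\chi\asymp u^2,\qquad \eta\asymp u^2/w^2. \tag{13}$$
Now recall that a linear planar system with negative off-diagonal coefficients preserves a common sign of its two components as $x$ decreases. Applied to (10), this gives $\eta,\chi>0$ on $[x_E,\infty)$, and hence $N<0$ there.

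On $(x_0,x_E)$ the same principle applies to (12). Once $N\chi\ge0$ at some point, $N$ and $\chi$ have a common strict sign to its left. There are thus two possibilities. Either $N<0$ on all of $(x_0,\infty)$, or $N$ has one simple zero $x_1$ and $\chi$ stays positive.

Let $Q$ be the quadratic form of $L_1$ on $(x_0,\infty)$. The columns of $Y=(Z,\Phi')$ are decaying solutions of $L_1Y=0$, so $Y^TY'$ is symmetric. Jacobi's identity
$$Q(Y\zeta)=\int|Y\zeta'|^2dx$$
then holds for compactly supported $\zeta$. If $N$ had no zero, $Q$ would be nonnegative on $H_0^1$. But $Q(0,w)=-2\int f_Iw^4dx<0$, so the second possibility holds.

Test functions equal to a multiple of $\Phi'$ near $x_1$ still have the form $Y\zeta$. They are dense in the hyperplane $\xi(x_1)\parallel\Phi'(x_1)$, so there is exactly one negative Dirichlet eigenvalue.

The second equation in (12) is nonsingular at $x_0$ and gives $\chi(x_0)>0$. Since $Ig=\varepsilon$ there, $\eta(x_0)=\chi(x_0)>0$ and $N(x_0)=\Omega^2\chi>0$. The first inequality is the claim about $I(x_0)$. The second says that $Y(x_0)$ is invertible, which excludes a Dirichlet kernel. This proves (ii).

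(iii) *If $q(x_0)\ge0$, then $q$ has at most one zero in $(x_0,\infty)$, and $q'<0$ there.*

By (i), such a half-soliton is regular. Let $\mu$ be the $c$-variation of $M^2$ at fixed $\theta$. From $dM^2/d\theta=-\varepsilon I^2\sin2\theta$ we get
$$\mu'=-4\varepsilon I^2N\sin2\theta/\Omega,\qquad\mu(\infty)=0.$$
So $\mu<0$ on $[x_1,\infty)$, and $\mu'<0$ on $(x_0,x_1)$. At a zero of $q$, varying (5) at fixed $\theta$ gives $\mu=2M^2Nq'/\Omega^4$.

Any zero in $[x_1,\infty)$ would therefore have $q'>0$. This is impossible for the largest one, so there are none. Suppose a zero $x_2\in(x_0,x_1)$ has $q'\ge0$. Then $\mu>0$ on $[x_0,x_2)$, and all zeros there have $q'>0$. But $q<0$ just to the left of $x_2$, because $q''(x_2)=-4\ell\Omega^2<0$. Hence $q<0$ on $[x_0,x_2)$, contrary to $q(x_0)\ge0$. All zeros thus have $q'<0$, which proves (iii).

We can now prove (A). Cut any $|0,1\rangle$ soliton at its node. After reflection and sign changes, we obtain two half-solitons with the same $I(x_0)$ and opposite values of $q(x_0)$. One of them has $q(x_0)\ge0$ and is regular by (i). Then every half-soliton with this value of $I(x_0)$ is regular.

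By (ii), the function $c\mapsto I(x_0)$ can cross this value only upwards, hence only once. The two halves coincide, so *every $|0,1\rangle$ soliton is symmetric*. By (iii), it has at most two humps.

Place the node at $x=0$. Restricted to $x>0$, the form domain of each parity sector contains the Dirichlet domain with codimension one. By (ii), $L_1$ has at most two nonpositive eigenvalues in each sector. In the symmetric sector, $Q$ is negative definite on the span of $(u,0)$ and $(0,w)$. In the antisymmetric sector, $Q(0,u)<0$ and $L_1\Phi'=0$. The counts are therefore exact: *two negative eigenvalues in the symmetric sector; one negative and one zero eigenvalue in the antisymmetric sector*.

Solitons correspond to zeros of $G(c)=u'(x_0)$. At such a zero, add a multiple of $\Phi'$ to $Z$ to obtain $\tilde Z$ with $\tilde Z_2(0)=0$. Then $\tilde Z_1(0)>0$ by (ii), and $\tilde Z_1'(0)=c\,G_c$. The symmetric form domain is the $Q$-orthogonal sum of the Dirichlet domain and the span of $\tilde Z$. Comparing indices gives
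$$Q(\tilde Z)=-\tilde Z_1(0)\tilde Z_1'(0)<0 .$$
Thus $G_c>0$ at every zero of $G$. The zero is unique, and it depends smoothly on $(a,b)$.

For existence, first let $c\to0$. The solution converges on every half-line to a scalar $w$-soliton, and $x_0\to-\infty$. Moving leftwards, $I$ passes a maximum and falls below $2\varepsilon$, whereas $I(x_0)=\varepsilon/g>2\varepsilon$. So $I$ has an interior minimum, and (iii) gives $G<0$.

Next let $c\to\infty$. After translation, $u\to R$, and a multiple of $w$ tends to the linear solution in the potential $f(R^2)$ that decays at $+\infty$. By Sturm's theorem, the largest zero of this solution lies to the left of the peak of $R$ if $b>b_1$, and to the right if $b<b_1$. Thus $G$ has the sign of $b-b_1$ for large $c$. A zero of $G$ exists for $b>b_1$, and none exists for $b<b_1$. There is none at $b=b_1$ either, since it would persist to smaller $b$.

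The eigenvalue $-b_1<0$ exists for every $s$. Indeed, removing the ground state $R$ by a Darboux transformation leaves the potential well
$$f-2Ih=I\int_0^1(1-2t)f_I(tI)\,dt>0,$$
which has a bound state. This completes (A).

Both shapes occur for each $s$. Since $G<0$ for all $c$ at $b=b_1$, the zero of $G$ tends to infinity as $b\downarrow b_1$. Then $q'(0)\to-I_ah(I_a)<0$, and by (iii) there is one hump. As $\lambda\to1$, we have $I(0)=\varepsilon/g\to0$. Then $q'(0)=2a-f-F/I>0$, and there are two humps.

We turn to the powers. Equations (6) imply
$$(I\cos2\theta/\ell)'=-I\cos2\theta-\varepsilon I/\ell^2.$$
Write f.p. for the constant term in the expansion of $\int_x^\infty$ as $x\downarrow0$. Since $I\cos2\theta/\ell$ is odd, it has no constant term. Using $I\,dx=d\ell/g$, an integration by parts and (7), we find
$$P=2\int_0^{\ell_+}\frac{d\ell}g,\qquad
\frac\Delta\varepsilon=-2\,{\rm f.p.}\!\int_0^{\ell_+}\frac{d\ell}{g\ell^2}=\frac4{\ell_+}+4\int_0^\infty\frac{g-h}{g^2}\,dx. \tag{14}$$
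For a one-hump soliton, (7) gives $g>h$, and so $\Delta>0$. The one-hump values of $\lambda$ form a closed subset of $(\lambda_1,1)$. By continuity, $\Delta>0$ also for the two-hump solitons just beyond the largest such value.

To prove (B), let $(\eta,\chi)$ be a variation along the soliton family; both functions are even. Let $(\eta_c,\chi_c)$ denote the $c$-variation of (ii). In the tail, $S\eta=O(1)$, so the second equation in (10) improves the crude bound to $\chi=O(1)$.

Vary (14) with the integrals cut off at a fixed large $x$, and then remove the cut-off. This gives
$$\delta P=4\int_0^\infty I\chi\,dx+4\delta\ell_+,\qquad
\delta\frac\Delta\varepsilon=-4\,{\rm f.p.}\!\int_0^\infty\frac{I\chi}{\ell^2}dx-\frac{4\delta\ell_+}{\ell_+^2}.$$
Since $\delta\Pi=2\ell^2\delta(a+b)-2\varepsilon\,\delta\varepsilon$, it follows that
$$\delta(a+b)\,\delta P+\varepsilon\,\delta\varepsilon\;\delta\frac\Delta\varepsilon
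=2\,{\rm f.p.}\!\int_0^\infty\frac{I\chi\,\delta\Pi}{\ell^2}dx+\frac{2\,\delta\ell_+\,\delta\Pi(\ell_+)}{\ell_+^2}. \tag{15}$$
The last term is nonnegative, because $\Pi=(\ell_+^2-\ell^2)[\ell^2-(\kappa_1-\kappa_2)^2]$.

For the integral, put $\omega=Ip/\ell$ and $W=\omega(\eta\chi_c-\chi\eta_c)$. The trace of system (10) is $-\omega'/\omega$, so
$$W'=\frac{I\chi_c\,\delta\Pi}{4\ell^2},\qquad
\Big(\frac{\chi W}{\chi_c}\Big)'=\frac{I\chi\,\delta\Pi}{4\ell^2}-\frac{2\ell SW^2}{\omega\chi_c^2}.$$
By (13), $\chi W/\chi_c=O(I)$ at infinity. At the origin, $\omega=I(0)/x+O(x)$, $\chi_c'(0)=0$ and $\eta_c'(0)=c\,G_c/u(0)>0$. Integrating and taking constant terms gives
$${\rm f.p.}\!\int_0^\infty\frac{I\chi\,\delta\Pi}{4\ell^2}dx
=I(0)\,\chi(0)^2\,\frac{\eta_c'(0)}{\chi_c(0)}+\int_0^\infty\frac{2\ell SW^2}{\omega\chi_c^2}dx .$$
The right side is positive unless $W\equiv0$, which would force $\delta\Pi\equiv0$ and so $\delta a=\delta b=0$. The left side of (15) equals
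$$2(\delta a\,\delta P_u+\delta b\,\delta P_w)-(\Delta/\varepsilon)(\delta\varepsilon)^2 ,$$
so (3) follows. In particular, *$D$ always has a positive eigenvalue, and $D$ is positive definite whenever $P_w\le P_u$*.

We now prove (C) by the constrained-energy method [3,11]. We fix all of $\mathcal P$, as is done with occupation numbers in Refs. [7,12]. The second variation of $\mathcal H$ at fixed $\mathcal P$ is $\langle L_1\xi,\xi\rangle+\langle L_0\varphi,\varphi\rangle$. By Sturm's theorem, $-a$ and $-b$ are the two lowest eigenvalues of $-\partial_x^2-f$.

In the symmetric sector, $L_0\ge0$, and its kernel consists of the two phase modes. The constraints define the space $\mathcal C$ of vectors $\xi$ orthogonal to $(u,0)$ and $(0,w)$. We have
$$L_1\partial_a\Phi=-(u,0),\qquad L_1\partial_b\Phi=-(0,w).$$
So $\mathcal C$ is the $L_1$-orthogonal complement of a plane on which the form of $L_1$ has the symmetric matrix $-D/2$. By (A) and (B), $L_1$ on $\mathcal C$ is positive if $J>0$, nonnegative if $J=0$, and has exactly one negative direction if $J<0$.

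On $\mathcal C$, the problem $L_1\xi=-\beta^2L_0^{-1}\xi$ is self-adjoint with a positive weight. Hence $\beta^2$ is real, and the number of growing modes equals the number of negative directions.

In the antisymmetric sector, $L_0$ and $L_1$ each have one negative eigenvalue. The polarization modes [4] $\Phi_\pm=(w,\pm u)$ satisfy
$$L_1\Phi_-=\varepsilon\Phi_+,\qquad L_0\Phi_+=\varepsilon\Phi_-,\qquad
\langle L_1\Phi_-,\Phi_-\rangle=\langle L_0\Phi_+,\Phi_+\rangle=-\varepsilon\Delta .$$
Fixing $\mathcal P_{12}$ requires $\xi\perp\Phi_+$ and $\varphi\perp\Phi_-$. These are exactly the $L_1$-orthogonal complement of $\Phi_-$ and the $L_0$-orthogonal complement of $\Phi_+$. There are three cases:

- If $\Delta>0$, the constrained form is nonnegative, with kernel $\Phi'$.
- If $\Delta=0$, it is still nonnegative. Its kernel gains $\Phi_-$ and $i\Phi_+$, which generate the two additional unitary symmetries.
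- If $\Delta<0$, the negative directions survive, and the soliton is not a local minimum.

For $\Delta\ge0$, a growing antisymmetric mode would satisfy both constraints and have zero energy. It would then lie in this kernel, where $\beta^2$ is $0$ or $-\varepsilon^2$. This contradiction proves linear stability.

The second variation is a compact perturbation of a form equivalent to the squared $H^1$ norm. For $\Delta\ge0$ it is therefore coercive transversally to the symmetry orbit. On the manifold $\mathcal P=\mathcal P(\Phi)$, near that orbit, we obtain
$$\mathcal H(\Psi)-\mathcal H(\Phi)\ge{\rm const}\cdot{\rm dist}_{H^1}(\Psi,{\rm orbit})^2 .$$
For any nearby solution, the field $\mathcal P(\Phi)^{1/2}\mathcal P^{-1/2}\Psi$ lies on this manifold. It differs from $\Psi$ by $O(|\mathcal P-\mathcal P(\Phi)|)$, both in norm and in energy. Conservation of $\mathcal H$ and $\mathcal P$, with continuity in $z$, gives *stability for all propagation distances*. Within the symmetric class the same argument needs only $J>0$. This completes (C).

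It remains to prove (D). Let $s\le s_1$, with constants depending only on $s_1$. From (7) and (14),
$$I\lesssim a,\quad g\asymp1,\quad \tfrac12-h\asymp I,\quad I(0)\asymp\varepsilon,\quad P\asymp\sqrt a,\quad M\lesssim\varepsilon\sqrt a .$$
Let $\tau=-\ln(1-\lambda)\to\infty$, with $s$ free to vary. There are then two humps, at $\pm x_h$. We describe the profile on $x>0$ using a large constant $K$.

- Near the origin, $\Phi/u(0)$ approaches $(\cosh\sqrt a\,x,\sinh\sqrt a\,x)$. Thus $\theta=\pi/4+O(1/K)+o(1)$ when $I$ reaches $K\varepsilon$.
- Where $K\varepsilon\le I\le a/K$, Eq. (5) gives $q^2=a[1+O(1/K)+o(1)]$. The further rotation $\int(M/I)dx$ up to the hump is $O(1/K)+o(1)$.
- At $x_h$, the relations $q=0>q'$ force $I\gtrsim a$. Since $M=o(a^{3/2})$, the rescaled profile near $x_h$ converges along subsequences to a scalar soliton times a constant unit vector.
- Beyond $x_h$, we have $\ell\gtrsim\sqrt a$, so $\Omega\le\varepsilon/2\ell=o(\sqrt a)$. By (5), $I$ decays at a uniform exponential rate.

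Letting $K\to\infty$, we conclude that $x_h\sim\tau/(2\sqrt a)$. After rescaling, both $u$ and $w$ approach $R(x-x_h)/\sqrt2$ on $x>0$, uniformly and in $L^2$.

The weight in (7) is concentrated on the hump, so $\frac12-g\asymp a$ on $[0,x_h]$. When also $s\to0$, we have $R^2\sim2a\,{\rm sech}^2\sqrt a\,x$, and the weighted mean of $I$ is $4a/3$. Then $\frac12-g\sim8a/9$ on all but a vanishing fraction of $[0,x_h]$. Moreover, $\int(\frac12-h)dx\lesssim\sqrt a$, and $0<g-h<\frac12-h$ beyond $x_h$. Equation (14) becomes
$$\frac{\sqrt a\,\Delta}{\varepsilon}=2+o(1)+O(s)-A\,s\tau,\qquad A\asymp1,\quad A\to\frac{64}9\ \ {\rm as}\ s\to0. \tag{16}$$

For any two-hump soliton, $p\gtrsim\varepsilon$ on $(0,x_h)$, so $x_h\lesssim\sqrt a/\varepsilon$. Then (14) gives $\sqrt a\,\Delta/\varepsilon\ge2-O(s/(1-\lambda))$. Thus, as $s\to0$, the inequality $\Delta\le0$ forces $\lambda\to1$. Equation (16) therefore applies and gives the threshold $s\tau=9/32+o(1)$.

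To prove instability, let $U$, $V$ and $\Gamma$ be the integrals of $u^2$, $w^2$ and $uw$ over $x>0$. Denote values at the origin by a subscript $0$, so that $I_0\Omega_0=\varepsilon\Gamma$. On $x>0$ take
$$\xi=\Phi'+\Big(\frac{I_0/2+\Omega_0\Gamma}{U}\,u-\Omega_0w,\ \ \frac{\Omega_0\Gamma}{V}\,w-\Omega_0u\Big).$$
Its second component vanishes at the origin, and its symmetric extension lies in $\mathcal C$. Integrate by parts, and use $L_1\le L_0$ on $\xi-\Phi'$. This gives
$$Q(\xi)\le\varepsilon\Omega_0^2(U-V)\Big(\frac{2\Gamma^2}{UV}-1\Big)+\frac{2\varepsilon I_0h_0\Gamma^2-(a-f_0)I_0^2}{U}.$$
The first term is $[1+o(1)]\,\varepsilon a\Delta/2$, and the second is $O(\varepsilon^2\sqrt a)$. By (16), $\Delta<0$ and $Q(\xi)<0$ once $s\tau$ is large enough. Hence $J<0$ there.

Finally, we exclude growing antisymmetric modes when $\Delta<0$ and $\lambda$ is near $1$. Measure all operators in units of $a$. The power of the scalar soliton is
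$$\sqrt a\int_0^1\frac{dt}{h\sqrt{1-t}},$$
with $h$ evaluated where $F/I=at$. Its derivative in $a$ is positive. The scalar version of $L_1$ is therefore nonnegative on $R^\perp$, with kernel $R'$ [3,11].

On $x>0$, the potentials in $L_0$ and $L_1$ converge uniformly to those of a single scalar soliton, while the boundary recedes. Low eigenvalues and their eigenfunctions converge accordingly. Hence there are constants $c_0,K_0>0$ with two properties in the antisymmetric sector:

- The spectrum of $L_0$ lies above $c_0$, apart from the eigenvalue $\varepsilon$ on $(w,0)$ and the eigenvalue $-\varepsilon$ on $e=(0,u)/\|u\|$.
- The inequality $L_1+K_0|e\rangle\langle e|\ge c_0$ holds on vectors orthogonal to $(w,0)$ and $\Phi'$.

Put $B=L_0^{-1}$, $\sigma=c_0^2/2$ and $T=L_1-\sigma B$. For small $\varepsilon$, these properties make $T$ positive on a subspace of codimension two.

The problem $L_1\xi=\nu B\xi$, with $\nu=-\beta^2$, has the eigenvectors $\Phi'$ and $\Phi_-$, with $\nu=0$ and $\nu=\varepsilon^2<\sigma$. Since $L_0(x\Phi)=-2\Phi'$,
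$$\langle B\Phi',\Phi'\rangle=P/4>0,\qquad \langle B\Phi_-,\Phi_-\rangle=-\Delta/\varepsilon>0 .$$
So $T$ is negative on their span. It must then be positive on their $B$-orthogonal complement $\mathcal N$.

A growing mode $\xi$ lies in $\mathcal N$, so $(\nu-\sigma)\langle B\xi,\xi\rangle>0$. This forces $\nu<0$, $\langle B\xi,\xi\rangle<0$ and $\langle L_1\xi,\xi\rangle>0$. Take a negative direction of $L_1$ and remove its $B$-projections on $\xi$, $\Phi'$ and $\Phi_-$. The resulting vector $\zeta\in\mathcal N$ still has $\langle L_1\zeta,\zeta\rangle<0$. It also has $\langle B\zeta,\zeta\rangle\ge0$, because $B$ has only one negative direction. Thus $\langle T\zeta,\zeta\rangle<0$, a contradiction.

For small $s$, all solitons with $\Delta<0$ lie in this region near $\lambda=1$. Together with (C), this completes (D).

For experiments such as Ref. [1], the sufficient condition $P_w\le P_u$ requires only the two beam powers. It also refines the picture in Ref. [4], where numerical data were taken to indicate that $P_w<P_u$ on the whole family. By (3), $P_w$ overtakes $P_u$ *before* $J$ can vanish, and by (D) both events occur for every $s$.

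In conclusion, we have classified the $|0,1\rangle$ solitons and established the nondegeneracy and index on which their stability theory rests. We have proved their nonlinear stability throughout the region $P_w\le P_u$, and shown that $J$ is the exact criterion for symmetric instability. In the intermediate strip $P_w>P_u$, $J\ge0$, we have excluded growing antisymmetric modes only at weak saturation or near $\lambda=1$. The rest of that strip remains open, as does nonlinear stability against arbitrary perturbations within it. We make no claim about the three-hump family.
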